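\documentclass[11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\GG}{\mathcal{G}_n}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\X}{\overline{X}^{(n)}}
\newcommand{\XM}{\widehat{X}^{(n)}}
\newcommand{\BC}{\overline{B}}
\newcommand{\BL}{\widetilde{B}}

\title{A short proof of the optimal pointwise error for stochastic
differential equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a scalar stochastic differential equation driven by a fractional
Brownian motion with Hurst parameter $H>1/2$. Neuenkirch proved upper and
lower bounds of order $n^{-H-1/2}$ for the smallest mean-square error with
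which its solution at time one can be recovered from $n$ equidistant values
of the noise. We obtain both bounds from a single elementary argument, which
combines Gaussian conditioning with one Fourier estimate for the trapezoidal
rule. The argument gives the exact asymptotic constant. It follows that the
rate is $n^{-H-1/2}$ whenever the coefficients do not commute, and that
McShane's scheme attains the optimal constant.
\end{abstract}

\section{Introduction}

Let $B=(B_t)_{t\in[0,1]}$ be a fractional Brownian motion with Hurst
parameter $H$, and let $X$ be the pathwise Riemann--Stieltjes solution of
\begin{equation}\label{sde}
dX_t=a(X_t)\,dt+\sigma(X_t)\,dB_t,\quad t\in[0,1],\qquad X_0=x_0\in\R .
\end{equation}
Our standing hypotheses are those of Neuenkirch \cite{N}:
\begin{itemize}
\item[(A1)] $1/2<H<1$;
\item[(A2)] $a\in C^2(\R)$ and $\sigma\in C^3(\R)$ have bounded derivatives;
\item[(A3)] $a$ and $\sigma$ are bounded, and $\inf\sigma>0$.
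\end{itemize}
Among all functions of $B_{1/n},B_{2/n},\ldots,B_1$, the one closest to $X_1$
in mean square is
$$ \X_1=\EX(X_1\,|\,B_{1/n},B_{2/n},\ldots,B_1). $$
We write $e(n)=(\EX|X_1-\X_1|^2)^{1/2}$ for its error.

For Brownian noise the asymptotic behaviour of $e(n)$ was found by Clark and
Cameron \cite{CC}, Cambanis and Hu \cite{CH} and M\"uller-Gronbach \cite{MG}.
For fractional noise, the main theorem of \cite{N} provides constants
$\alpha_H,\beta_H>0$, depending only on $H$, such that
\begin{align}
\liminf_{n\to\infty}\,n^{H+1/2}e(n)&\ge
 \alpha_H\Big(\int_0^1|\EX\YY_t|^2\,dt\Big)^{1/2},\label{lower}\\
\limsup_{n\to\infty}\,n^{H+1/2}e(n)&\le
 \beta_H\Big(\int_0^1\EX|\YY_t|^2\,dt\Big)^{1/2},\label{upper}
\end{align}
where
$$ \YY_t=(a\sigma'-a'\sigma)(X_t)
 \exp\Big(\int_t^1a'(X_s)\,ds+\int_t^1\sigma'(X_s)\,dB_s\Big). $$
The value obtained there for the upper constant is
$\beta_H=|\zeta(-2H)|^{1/2}$, with $\zeta$ the Riemann zeta function, and we
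keep this notation. The two bounds have separate proofs in \cite{N}. The
lower bound passes through the first Wiener chaos, a comparison of
reproducing kernel Hilbert spaces and a prediction theorem of Stein. The upper
bound uses Malliavin derivatives of $\YY$, the isometry for Skorohod integrals
and a long expansion of covariances. Later work treats minimal errors for
other functionals \cite{NS1,NS2}, and error distributions of particular
schemes (see \cite{Liu} and its references). We know of no other proof of
(\ref{lower}) and (\ref{upper}).

Here we prove
\begin{equation}\label{result}
e(n)=\beta_H\,\kappa\,n^{-H-1/2}+O(n^{-2H}),\qquad\text{where}\quad
\kappa=\Big(\int_0^1\EX|\YY_t|^2\,dt\Big)^{1/2}.
\end{equation}
Since $2H>H+1/2$ and $\EX|\YY_t|^2\ge|\EX\YY_t|^2$, this contains
(\ref{lower}) and (\ref{upper}), with $\alpha_H=\beta_H$.

The idea is to compare $X_1$ with the solution driven by the conditional mean
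$\BC$ of $B$ given the observations. To first order, the difference is a
weighted integral of $B-\BC$, and the weight can be taken to be a function of
the observations. But $B-\BC$ is independent of the observations, so this
weight may be treated as deterministic. What remains is the variance of a
Gaussian variable, which can be read off from the spectral density of $B$.

Several ingredients are borrowed. The use of the Lamperti transformation and
of a first-order expansion of the solution comes from \cite{N}, where $B$ is
compared with its piecewise linear interpolation. For Brownian motion this
interpolation equals $\BC$, and the reduction to an integration problem whose
weight is computed from the observations appears in \cite{MG}. Folding the
spectral density onto one period is the standard approach to prediction from
a lattice; see Stein \cite{S2}. Quadrature errors with deterministic weights,
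including the zeta constant, were studied by Stein \cite{S1} and Benhenni
\cite{Be}. No result of these papers is assumed below.

Section 2 collects the facts we need about the noise and the solution map.
Section 3 identifies the equations with $\kappa=0$. In Section 4 we prove
(\ref{result}), using only Section 2. Section 5 shows that the same estimates
also give the result of \cite{N} on McShane's scheme.

\section{Preliminaries}

We put $\Delta=1/n$, $t_k=k\Delta$ and
$\GG=\sigma(B_{t_1},\ldots,B_{t_n})$. The letter $c$ stands for constants that
depend only on $a,\sigma,x_0,H$ and may change from line to line. The norms of
$L^p(\Omega)$, $L^2([0,1])$ and $\R^n$ are written $\|\cdot\|_p$, $|\cdot|_2$
and $|\cdot|$. For random variables, $U=V+O(\Delta^{2H})$ means that
$\|U-V\|_2\le c\Delta^{2H}$ for all $n$.

\subsection{Fractional Brownian motion}

The process $B$ is continuous, centered and Gaussian, with $B_0=0$ and
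$\|B_t-B_s\|_2=|t-s|^H$. Its covariance has the spectral representation
$$ \EX B_sB_t=\int_\R(e^{isu}-1)(e^{-itu}-1)f(u)\,du,\qquad
f(u)=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}\,|u|^{-2H-1}; $$
see \cite[Section 7.2]{ST}. Let $\mu,\nu$ be finite signed measures on $[0,1]$
of total mass zero. Fubini's theorem and the substitution $u\mapsto nu$ give
\begin{equation}\label{spectral}
\EX\Big(\int B\,d\mu\int B\,d\nu\Big)
=\Delta^{2H}\int_\R\widehat\mu\,\overline{\widehat\nu}\,f\,du,
\qquad\text{where}\quad\widehat\mu(u)=\int e^{inut}\,\mu(dt).
\end{equation}
The functional equation
$\zeta(1-s)=2(2\pi)^{-s}\cos(\pi s/2)\Gamma(s)\zeta(s)$, see
\cite[Chapter II]{Ti}, reads for $s=2H+1$ as
\begin{equation}\label{beta}
2\pi\sum_{j\in\Z\setminus\{0\}}f(2\pi j)=-\zeta(-2H)=\beta_H^2 .
\end{equation}

If a centered random vector is jointly Gaussian with $B$, then its conditional
expectation given $\GG$ is linear in $B_{t_1},\ldots,B_{t_n}$, and the residual
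is independent of $\GG$. In particular, $\BC_t=\EX(B_t\,|\,\GG)$ is a linear
combination of the $B_{t_k}$, with coefficients that are continuous in $t$.
Let $\BL$ be the piecewise linear interpolation of $B$ at the nodes $t_k$.
Both $\BC$ and $\BL$ agree with $B$ at the nodes. For $t\in[t_k,t_{k+1}]$, the
variable $B_t-\BL_t$ is a convex combination of $B_t-B_{t_k}$ and
$B_t-B_{t_{k+1}}$. Hence $\|B_t-\BC_t\|_2\le\|B_t-\BL_t\|_2\le\Delta^H$. These
variables are Gaussian, so for $Z\in\{\BC,\BL\}$ we have
\begin{equation}\label{interp}
\sup_{t\in[0,1]}\|B_t-Z_t\|_4\le c\Delta^H,\qquad
\EX|B-Z|_2^4\le\int_0^1\EX|B_t-Z_t|^4\,dt\le c\Delta^{4H}.
\end{equation}

\subsection{The solution as a function of the driving path}

Equation (\ref{sde}) has a unique solution whose paths are H\"older continuous
of some order greater than $1/2$ \cite{NR}, and the classical chain rule holds
for such paths \cite{Z}. Define
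$$ \vartheta(x)=\int_0^x\frac{dz}{\sigma(z)},\qquad \psi=\vartheta^{-1},\qquad
g=\frac{a}{\sigma}\circ\psi . $$
Then $\psi'=\sigma\circ\psi$ and $g'=(a'-a\sigma'/\sigma)\circ\psi$. By (A2)
and (A3), the functions $\vartheta',\psi',\psi'',g,g',g''$ are bounded. For
$w\in C([0,1])$ let $y^w$ be the unique continuous solution of
\begin{equation}\label{ode}
y^w_t=\vartheta(x_0)+\int_0^tg(y^w_s)\,ds+w_t,\qquad t\in[0,1],
\end{equation}
and set
$$ F(w)=\psi(y_1^w),\qquad
G_t(w)=\psi'(y^w_1)\,g'(y^w_t)\exp\Big(\int_t^1g'(y^w_s)\,ds\Big). $$
The chain rule, applied to $\vartheta(X)$ and to $\log\sigma(X)$, shows that
$\vartheta(X)=y^B$ (the Lamperti transformation) and that
$$ \sigma(X_1)=\sigma(X_t)\exp\Big(\int_t^1\frac{a\sigma'}{\sigma}(X_s)\,ds
+\int_t^1\sigma'(X_s)\,dB_s\Big). $$
Inserting this for $\psi'(y_1^B)=\sigma(X_1)$ in the definition of $G$, we find
\begin{equation}\label{ident}
F(B)=X_1,\qquad G_t(B)=-\YY_t .
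\end{equation}
Since $g$, $g'$, $g''$ and $\psi'$ are bounded, we also have
\begin{equation}\label{Gtime}
|G_t(w)|\le c,\qquad |G_t(w)-G_s(w)|\le c\,(|t-s|+|w_t-w_s|).
\end{equation}

\begin{prop}\label{taylor}
Let $w,h\in C([0,1])$ with $h_1=0$. Then
\begin{align}
|G_t(w+h)-G_t(w)|&\le c\,(|h_t|+|h|_2),\qquad t\in[0,1],\label{Gpath}\\
\Big|F(w+h)-F(w)-\int_0^1G_t(w)h_t\,dt\Big|&\le c\,|h|_2^2.\label{Fpath}
\end{align}
\end{prop}

\begin{proof}
The difference $z=y^{w+h}-y^w$ satisfies $z_t=h_t+\int_0^t\gamma_sz_s\,ds$,
where $\gamma_s=\int_0^1g'(y^w_s+\lambda z_s)\,d\lambda$ is bounded by $c$.
Solving this linear equation gives
\begin{equation}\label{voc}
z_t=h_t+\int_0^t\gamma_s\exp\Big(\int_s^t\gamma_\tau\,d\tau\Big)h_s\,ds .
\end{equation}
Thus $|z_t|\le c(|h_t|+|h|_2)$, and in particular $|z_1|\le c|h|_2$. This
proves (\ref{Gpath}), because $\psi'$ and $g'$ are bounded and Lipschitz. By
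the mean value theorem and (\ref{voc}), there is a $\theta\in[0,1]$ with
$$ F(w+h)-F(w)=\int_0^1\Big[\psi'(y_1^w+\theta z_1)\,\gamma_t
\exp\Big(\int_t^1\gamma_s\,ds\Big)\Big]h_t\,dt . $$
As $|\gamma_t-g'(y_t^w)|\le c|z_t|$, the bracket differs from $G_t(w)$ by at
most $c(|h_t|+|h|_2)$. This proves (\ref{Fpath}).
\end{proof}

Formula (\ref{voc}) does not require $h_1=0$. It shows that $F$ and $G_t$ are
Lipschitz for the supremum norm, so the random variables below are measurable
and square integrable.

\section{The degenerate case}

We say that $a$ and $\sigma$ commute if $a'\sigma-a\sigma'$ vanishes
identically, that is, if $g$ is constant.

\begin{prop}\label{degenerate}
If $a$ and $\sigma$ commute, then $X_t=\psi(\vartheta(x_0)+g(0)t+B_t)$,
$\kappa=0$, and $e(n)=0$ for all $n$. Otherwise $\kappa>0$, whatever the
initial value.
\end{prop}

\begin{proof}
The first statement follows from (\ref{ode}) and the definition of $\YY$. Now
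suppose that $g'(y_*)\ne0$ for some $y_*\in\R$. Since $|y_1^B-B_1|\le c$ and
$B_1$ is standard normal, $y_*$ lies between $y_0^B$ and $y_1^B$ with positive
probability. On this event $y^B$ visits $y_*$, so the continuous function
$t\mapsto G_t(B)$ is not identically zero. Hence $\kappa>0$ by (\ref{ident}).
\end{proof}

\section{The non-degenerate case}

The following theorem is our main result. It holds whether or not the
coefficients commute.

\begin{thm}\label{main}
Assume (A1)--(A3). Then, for all $n\in\N$,
$$ \big|\,e(n)-\beta_H\,\kappa\,n^{-H-1/2}\big|\le c\,n^{-2H}. $$
In particular,
$$ \lim_{n\to\infty}n^{H+1/2}\big(\EX|X_1-\X_1|^2\big)^{1/2}
=|\zeta(-2H)|^{1/2}\Big(\int_0^1\EX|\YY_t|^2\,dt\Big)^{1/2}, $$
and (\ref{lower}) and (\ref{upper}) hold with $\alpha_H=\beta_H$.
\end{thm}

\begin{cor}\label{dichotomy}
If $a$ and $\sigma$ do not commute, then the sequence $n^{H+1/2}e(n)$,
$n\in\N$, lies between two positive constants.
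\end{cor}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{degenerate}, the sequence has a
finite positive limit. None of its terms vanishes, because $e(n)\ge e(mn)>0$
for large $m$.
\end{proof}

\subsection{Remarks}

(i) In \cite{N} the conclusion of Corollary \ref{dichotomy} is proved under the
condition $\int_0^1|\EX\YY_t|\,dt>0$, and it is conjectured for all
non-commuting coefficients. The corollary confirms this. We do not decide
whether that condition is itself equivalent to non-commutativity.

(ii) For $n=1$ the corollary says that $X_1$ is not a function of $B_1$.
Together with Proposition \ref{degenerate}, this recovers the characterization
in \cite[Section 3]{N}: the solution is a $C^2$ function of $(t,B_t)$ exactly
when $a$ and $\sigma$ commute.

(iii) If $\sigma$ is constant, Theorem \ref{main} remains true for unbounded
$a$. Indeed, its proof uses the boundedness of $g$ only through
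(\ref{Gtime}). Without it, Gronwall's lemma gives (\ref{Gtime}) with $|t-s|$
multiplied by $1+\sup|w|$. This is enough, since the increment bound is
applied only to $w=B$, and $\sup|B|\in L^4(\Omega)$.

\subsection{The trapezoidal rule with deterministic weights}

Consider the local errors of the trapezoidal rule and their conditional means,
$$ \xi_k=\int_{t_k}^{t_{k+1}}(B_t-\BL_t)\,dt,\qquad
\overline\xi_k=\EX(\xi_k\,|\,\GG)=\int_{t_k}^{t_{k+1}}(\BC_t-\BL_t)\,dt . $$
For $r=(r_0,\ldots,r_{n-1})\in\R^n$, with the convention $r_{-1}=r_n=0$, put
$$ S(r)=\sum_{k=0}^{n-1}r_k\xi_k,\qquad
\overline S(r)=\sum_{k=0}^{n-1}r_k\overline\xi_k,\qquad
v(r)=\sum_{k=0}^n|r_k-r_{k-1}| . $$
For weights whose variation $v(r)$ is small compared with $|r|$, the next
proposition gives the variance of $S(r)$ and shows that the observations
explain almost none of it.

\begin{prop}\label{trapez}
For all $n\in\N$ and $r\in\R^n$,
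\begin{align}
\big|\,\EX S(r)^2-\beta_H^2\Delta^{2H+2}|r|^2\big|
 &\le c\,\Delta^{2H+2}v(r)^2,\label{var}\\
\EX\overline S(r)^2&\le c\,\Delta^{2H+2}v(r)^2.\label{proj}
\end{align}
\end{prop}

\begin{proof}
(i) Write $S=S(r)$ and
$\overline S=\overline S(r)=\Delta\sum_{k=0}^nb_kB_{t_k}$. Since $B_0=0$, we
may choose $b_0$ so that $\sum_kb_k=0$. Then $S$ and $\overline S$ are
integrals of $B$ against signed measures of mass zero. The transforms of these
measures, in the sense of (\ref{spectral}), are $\Delta\,p\varphi$ and
$\Delta\,q$, where
$$ p(u)=\sum_{k=0}^{n-1}r_ke^{iku},\qquad q(u)=\sum_{k=0}^{n}b_ke^{iku},\qquad
\varphi(u)=\int_0^1e^{iut}\,dt-\frac{1+e^{iu}}2 . $$
For a function $m$ write $[m](u)=\sum_{j\in\Z}m(u+2\pi j)$. As $p$ and $q$ are
$2\pi$-periodic, (\ref{spectral}) and the identity
$\EX\overline S^2=\EX S\overline S$ yield
\begin{align}
\Delta^{-2H-2}\,\EX S^2&=\int_{-\pi}^\pi|p|^2\,[\,|\varphi|^2f\,]\,du,
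\label{fold1}\\
\Delta^{-2H-2}\,\EX\overline S^2&=\int_{-\pi}^\pi|q|^2\,[f]\,du
=\int_{-\pi}^\pi p\,\overline q\,[\varphi f]\,du .\nonumber
\end{align}
Apply the Cauchy--Schwarz inequality to the last integral, with
$\overline q\,[f]^{1/2}$ as one factor. This eliminates $q$ and leaves
\begin{equation}\label{fold2}
\Delta^{-2H-2}\,\EX\overline S^2\le
\int_{-\pi}^\pi|p|^2\,\frac{|[\varphi f]|^2}{[f]}\,du .
\end{equation}

(ii) We claim that, for $0<|u|\le\pi$,
\begin{equation}\label{symbols}
\Big|[\,|\varphi|^2f\,](u)-\frac{\beta_H^2}{2\pi}\Big|\le c|u|^{3-2H},\qquad
\frac{|[\varphi f](u)|^2}{[f](u)}\le c|u|^{3-2H}.
\end{equation}
The functions $\varphi,\varphi',\varphi''$ are bounded, and
$\varphi(0)=\varphi'(0)=0$. Hence $|\varphi(u)|\le cu^2$, and the term $j=0$ of
$[\,|\varphi|^2f\,]$ is at most $c|u|^{3-2H}$. The other terms and their first
two derivatives are $O(|j|^{-2H-1})$ uniformly on $[-\pi,\pi]$, so their sum is
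a $C^2$ function there. This sum is even, because $|\varphi|^2f$ is even. Its
value at $0$ is $\beta_H^2/(2\pi)$ by (\ref{beta}), because
$\varphi(2\pi j)=-1$ for $j\neq0$. It therefore equals
$\beta_H^2/(2\pi)+O(u^2)$. Since $3-2H<2$, the first estimate follows. The
second follows from
$$ |[\varphi f](u)|\le c\,u^2f(u)+c\le c|u|^{1-2H},\qquad
\frac1{[f](u)}\le\frac1{f(u)}\le c|u|^{2H+1}. $$

(iii) We have $(1-e^{iu})p(u)=\sum_{k=0}^n(r_k-r_{k-1})e^{iku}$. Thus
$|u\,p(u)|\le c\,v(r)$ on $[-\pi,\pi]$, and since $H<1$,
$$ \int_{-\pi}^\pi|p(u)|^2|u|^{3-2H}\,du
\le c\,v(r)^2\int_{-\pi}^\pi|u|^{1-2H}\,du\le c\,v(r)^2 . $$
To conclude, insert (\ref{symbols}) into (\ref{fold1}) and (\ref{fold2}), and
use $\int_{-\pi}^\pi|p|^2\,du=2\pi|r|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(i) \emph{An observable weight.} Define
$$ \rho_k=G_{t_k}(\BC),\qquad k=0,\ldots,n-1 . $$
The vector $\rho$ is bounded and $\GG$-measurable. The function $h=\BC-B$
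vanishes at the nodes. For $t\in[t_k,t_{k+1}]$, estimates (\ref{Gtime}) and
(\ref{Gpath}) therefore give
$|G_t(B)-\rho_k|\le c(\Delta+|B_t-B_{t_k}|+|B-\BC|_2)$. By (\ref{interp}),
\begin{equation}\label{weight}
\|G_t(B)-\rho_k\|_4\le c\Delta^H,\qquad t\in[t_k,t_{k+1}].
\end{equation}
For $1\le k\le n-1$, both $\rho_{k-1}$ and $\rho_k$ are thus within
$c\Delta^H$ of $G_{t_k}(B)$ in $L^4(\Omega)$. Hence
\begin{equation}\label{variation}
\|v(\rho)\|_4\le c+cn\Delta^H\le c\Delta^{H-1}.
\end{equation}
Put $\kappa_n=(\Delta\,\EX|\rho|^2)^{1/2}$. By (\ref{ident}), (\ref{weight})
and the triangle inequality in $L^2(\Omega\times[0,1])$,
\begin{equation}\label{kappa}
|\kappa_n-\kappa|\le c\Delta^H .
\end{equation}

(ii) \emph{Linearization.} Let $Z\in\{\BC,\BL\}$; the second choice is needed
only in Section 5. Apply (\ref{Fpath}) with $w=B$ and $h=Z-B$, and then replace
$G_t(B)$ by $\rho_k$ on $[t_k,t_{k+1}]$. By (\ref{interp}), (\ref{weight}) and
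H\"older's inequality, each of these two steps costs $O(\Delta^{2H})$. So
\begin{equation}\label{linear}
X_1=F(Z)+\sum_{k=0}^{n-1}\rho_k\int_{t_k}^{t_{k+1}}(B_t-Z_t)\,dt
+O(\Delta^{2H}).
\end{equation}
For $Z=\BC$ the sum equals
$$ M=\sum_{k=0}^{n-1}\rho_k(\xi_k-\overline\xi_k). $$
The map $U\mapsto U-\EX(U\,|\,\GG)$ is a linear contraction of $L^2(\Omega)$
that annihilates $F(\BC)$ and fixes $M$. Applying it to (\ref{linear}), we
obtain
\begin{equation}\label{error}
X_1-\X_1=M+O(\Delta^{2H}).
\end{equation}

(iii) \emph{Conditioning.} The vector $(\xi_k-\overline\xi_k)_k$ is independent
of $\GG$, and hence of $\rho$. Therefore $\EX M^2=\EX Q(\rho)$, where for
deterministic $r\in\R^n$
$$ Q(r)=\EX|S(r)-\overline S(r)|^2=\EX S(r)^2-\EX\overline S(r)^2 . $$
Proposition \ref{trapez} and (\ref{variation}) now give
$$ \big|\,\EX M^2-\beta_H^2\kappa_n^2\Delta^{2H+1}\big|
\le c\,\Delta^{2H+2}\,\EX v(\rho)^2\le c\Delta^{4H}. $$
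Since $|x-y|^2\le|x^2-y^2|$ for $x,y\ge0$, it follows that
$\big|\,\|M\|_2-\beta_H\kappa_n\Delta^{H+1/2}\big|\le c\Delta^{2H}$. Together
with (\ref{kappa}) and (\ref{error}), this proves the theorem. \qed

\section{McShane's scheme}

With $\Delta_kB=B_{t_{k+1}}-B_{t_k}$, the version of McShane's scheme proposed
in \cite{N} starts from $\XM_0=x_0$ and sets $\XM_{k+1}=\Psi_k(\XM_k)$, where
\begin{align*}
\Psi_k(x)=x&+a(x)\Delta+\sigma(x)\Delta_kB
+\tfrac12aa'(x)\Delta^2+\tfrac12(a\sigma'+a'\sigma)(x)\,\Delta\,\Delta_kB\\
&+\tfrac12\sigma\sigma'(x)(\Delta_kB)^2
+\tfrac16\big(\sigma^2\sigma''+\sigma(\sigma')^2\big)(x)(\Delta_kB)^3 .
\end{align*}
Up to a term of lower order, this scheme computes the conditional expectation.

\begin{thm}\label{mcshane}
Assume (A1)--(A3). Then $\|\XM_n-\X_1\|_2\le c\,n^{-2H}$ for all $n\in\N$.
Consequently,
$$ \big|\,\|X_1-\XM_n\|_2-\beta_H\,\kappa\,n^{-H-1/2}\big|\le c\,n^{-2H}. $$
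\end{thm}

\subsection{Remarks}

(i) The last estimate contains both error statements of \cite[Section 5]{N}:
the limit of $n^{H+1/2}\|X_1-\XM_n\|_2$, and the bound $cn^{-2H}$ for commuting
coefficients. By Theorem \ref{main}, no method based on
$B_{1/n},\ldots,B_1$ has a smaller asymptotic constant.

(ii) As in \cite{N}, and in \cite{CG} for Brownian noise, we view the scheme as
a solver for the ordinary differential equation driven by $\BL$.

\subsection{Proof of Theorem \ref{mcshane}}

(i) We first show that $\X_1=F(\BL)+O(\Delta^{2H})$. Subtracting (\ref{error})
from (\ref{linear}) with $Z=\BL$ gives
$$ \X_1=F(\BL)+\sum_{k=0}^{n-1}\rho_k\overline\xi_k+O(\Delta^{2H}). $$
The partial sum $T_m=\sum_{k<m}\overline\xi_k$ is Gaussian, and it equals
$\overline S(r)$ for a vector $r$ with $v(r)=2$. So
$\|T_m\|_4\le c\Delta^{H+1}$ by (\ref{proj}). Summation by parts, with
$\rho_n=0$, and (\ref{weight}) yield
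$$ \Big\|\sum_{k=0}^{n-1}\rho_k\overline\xi_k\Big\|_2
\le\sum_{m=1}^n\|\rho_{m-1}-\rho_m\|_4\,\|T_m\|_4
\le c\,(1+n\Delta^H)\Delta^{H+1}\le c\Delta^{2H}. $$

(ii) It remains to show that $\XM_n=F(\BL)+O(\Delta^{2H})$. Let $\Phi_k$ be the
time-one flow of the vector field $V_k(x)=a(x)\Delta+\sigma(x)\Delta_kB$, and
put $\delta_k=\Delta+|\Delta_kB|$. Taylor's formula along the flow gives
$$ \Phi_k(x)=x+V_k(x)+\tfrac12V_kV_k'(x)
+\tfrac16\big(V_k^2V_k''+V_k(V_k')^2\big)(x^*) $$
for some $x^*$ with $|x^*-x|\le c\delta_k$. The function
$V_k^2V_k''+V_k(V_k')^2$ is uniformly within $c\Delta\delta_k^2$ of
$(\sigma^2\sigma''+\sigma(\sigma')^2)(\Delta_kB)^3$, and
$\sigma^2\sigma''+\sigma(\sigma')^2$ is Lipschitz. Hence
$$ \sup_{x\in\R}|\Phi_k(x)-\Psi_k(x)|\le c\,\varepsilon_k,\qquad
\varepsilon_k=\Delta\delta_k^2+\delta_k^4 . $$
Because $4H>2H+1$, we have $\|\varepsilon_k\|_2\le c\Delta^{2H+1}$.

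The map $\vartheta\circ\Phi_k\circ\psi$ is the time-one flow of
$y\mapsto g(y)\Delta+\Delta_kB$. It is therefore Lipschitz with constant
$e^{c\Delta}$, and by (\ref{ode}) it sends $y^{\BL}_{t_k}$ to
$y^{\BL}_{t_{k+1}}$. Since $\vartheta$ is Lipschitz, the errors
$d_k=|y^{\BL}_{t_k}-\vartheta(\XM_k)|$ satisfy $d_0=0$ and
$d_{k+1}\le e^{c\Delta}d_k+c\,\varepsilon_k$. Thus
$$ \|F(\BL)-\XM_n\|_2\le c\|d_n\|_2
\le c\sum_{k=0}^{n-1}\|\varepsilon_k\|_2\le c\Delta^{2H}. $$
This proves the first assertion. The second follows from Theorem \ref{main}.
\qed

\end{document}
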